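# Residual based direction adaptivity for plane wave methods: near optimality at all wave numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the adaptive choice of the number and the directions of the plane waves in a Trefftz method for the two dimensional Helmholtz equation on a fixed mesh. First we derive a residual indicator that is efficient, and reliable up to the stability constant of the problem and a factor $\log^2\kappa$, with no resolution condition. We then use it to drive a parameter free algorithm that adds one plane wave at a time. If any sum of $n$ plane waves, with arbitrary complex directions and coefficients, has residual at most $\varepsilon/2$, then the algorithm reaches residual $\varepsilon$ with $n$ unknowns, up to logarithmic factors and the square of the stability constant. For scattering of a plane wave by a star-shaped polygon, the number of unknowns used to reach a fixed relative accuracy is polylogarithmic in the wave number $\kappa$.

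## 1. Introduction

This paper concerns adaptive plane wave approximations of a model scattering problem. The boundary of a polygon $\Omega\subset\mathbb R^2$, with outward normal $\nu$, is split into disjoint parts $\Gamma_A$ and $\Gamma_D$, and we seek $u$ such that
$$
\Delta u+\kappa^2u=0\ \text{ in }\Omega,\qquad \partial_\nu u-i\kappa u=g\ \text{ on }\Gamma_A,\qquad u=0\ \text{ on }\Gamma_D. \tag{1.1}
$$
The ultra weak variational formulation [4], the plane wave discontinuous Galerkin (PWDG) method [16] and the least squares method [22] all approximate $u$ by a sum of plane waves on each element; see the survey [17]. Complex directions, which give evanescent waves, improve stability [12, 23]. The directions are usually prescribed, and on a fixed mesh their number is then taken at least proportional to $\kappa$.

Kapita, Monk and Warburton [21] derived reliable residual indicators for mesh refinement in PWDG and observed a loss of efficiency. They named adaptivity in the number and directions of the waves as the further goal, and left it open. Many strategies have been proposed, including rotation or optimization of the directions [1, 2, 8] and learning them from a lower frequency solution [10]. Most recently Kapita has proved local quadratic growth of the residual near an identifiable exact representation [19], and recovery and perturbation results for finite sums of plane waves [20]. The experiments in [19] also show that the direction search can enter a false basin. Hybrid numerical-asymptotic methods need only logarithmically many unknowns for certain polygons, but their phases are supplied in advance [5]. We know of no adaptive method that has been proved to compete with the best choice of directions.

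We give such a method. Let $n$ be the least number of plane waves, distributed in any way over the elements and with any complex directions, for which the residual $\eta$ of Section 3 can be made at most $\varepsilon/2$. Theorem 6.1 shows that our algorithm reaches $\eta\le\varepsilon$ and never uses more than
$$
C\,S^2\,n\,\log^8\!\big(3\kappa Sn\,\eta(0)/\varepsilon\big)
$$
plane waves. Here $C$ depends only on the domain and the mesh, and $S$ is the stability constant of (1.1), which is bounded in $\kappa$ for star-shaped configurations. Nothing is assumed about the separation of the best directions, the size of their coefficients, or the ray structure of $u$.

We start from a change in the usual residual: the edge terms are given a Fourier weight that corrects for grazing incidence. A related square root symbol is familiar from surface radiation conditions [3]. In Section 4 we prove two-sided error bounds for this residual, using a Morawetz multiplier in the spirit of [25]. In Section 5 we show that every short sum of plane waves is sparse in one fixed expansion. The expansion comes from the Fokas representation in a convex polygon [11, 27], and the sparsity comes from the finite rank of a Hankel form. That idea goes back to Peller and Rochberg [24, 26]; see also [6] for exponential sums without a frequency gap. Section 6 combines the greedy argument of [9] with coarsening as in [7]. Section 7 treats high frequency scattering, and Section 8 discusses the limits of the theory.

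## 2. Notation and Preliminaries

The domain $\Omega$ is a bounded connected Lipschitz polygon, and $\Gamma_A\neq\emptyset$ and $\Gamma_D$ are unions of components of $\partial\Omega$. We fix a conforming triangulation $\mathcal T$, with interior edges $\mathcal E_I$ and boundary edges $\mathcal E_A$, $\mathcal E_D$. We assume $\kappa\ge1$ and $g\in H^1(e)$ for $e\in\mathcal E_A$, and we put
$$
L=\log(3\kappa).
$$
The positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\Omega$ and $\mathcal T$. Derivatives are taken element by element, $\|\cdot\|$ is the $L^2$ norm, and $\|v\|_{1,\kappa}^2=\|\nabla v\|^2+\kappa^2\|v\|^2$.

For $f\in L^2(\Omega)$ the problem
$$
-\Delta z-\kappa^2z=f\ \text{ in }\Omega,\qquad\partial_\nu z-i\kappa z=0\ \text{ on }\Gamma_A,\qquad z=0\ \text{ on }\Gamma_D \tag{2.1}
$$
has a unique weak solution. Both $z$ and $u$ lie in $H^{3/2+\sigma}(\Omega)$ for some $\sigma>0$ [13, 16]. We let $S=S(\kappa)\ge1$ be a constant such that
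$$
\|z\|_{1,\kappa}\le S\|f\| . \tag{2.2}
$$
One can take $S\lesssim1$ in the star-shaped case [15, 16], that is, when
$$
x\cdot\nu\ge c\ \text{ on }\Gamma_A,\qquad x\cdot\nu\le0\ \text{ on }\Gamma_D. \tag{2.3}
$$

A function on an edge is viewed as a function of arc length $s$ and is extended by zero to $\mathbb R$. With $\hat f(\xi)=\int f e^{-i\xi s}\,ds$ we define
$$
\mu(\xi)=\left|\frac{\kappa^2-\xi^2}{\kappa^2+\xi^2}\right|^{1/2},\qquad \|f\|_\pm^2=\frac1{2\pi}\int_{\mathbb R}\mu^{\pm1}|\hat f|^2\,d\xi .
$$
For $r>0$ the norms $\|f\|_{\pm,r}$ are defined in the same way from
$$
\mu_r(\xi)=\min\Big\{1,\ \kappa^{-1}\big(\big||\xi|-\kappa\big|+1/r\big)\Big\}^{1/2}.
$$
Note that $\mu\asymp\mu_\infty$. Let $\Phi_r(\xi)=r(1+r|\xi|)^{-2}$. From the definition, and from $|\xi|^{\pm1/2}*\Phi_r\lesssim(|\xi|+1/r)^{\pm1/2}$, we have
$$
\mu_r(\xi)\le(1+r|\xi-\xi'|)^{1/2}\mu_r(\xi'),\qquad \mu^{\pm1}*\Phi_r\lesssim\mu_r^{\pm1}. \tag{2.4}
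$$

**Lemma 2.1.**

(a) *If $\chi$ has bounded variation, then $\|\chi f\|_\pm\lesssim(\|\chi\|_\infty+\operatorname{Var}\chi)\|f\|_\pm$.*

(b) *If $\chi(s)=\chi_0((s-s_0)/r)$ with $\chi_0$ in a fixed bounded subset of $C_c^\infty(\mathbb R)$, then $\|\chi f\|_\pm\lesssim\|f\|_{\pm,r}$ and $\|\chi f\|_{\pm,r}\lesssim\|f\|_\pm$.*

*Proof.* (a) The weights $\mu^{\pm1}$ are dilates of fixed $A_2$ weights, so the Hilbert transform is bounded on $L^2(\mu^{\pm1}d\xi)$ uniformly in $\kappa$ [18]. This proves the claim when $\chi$ is the indicator of a half-line. The general case follows by integrating against $d\chi$.

(b) We have $|\hat\chi|\lesssim\Phi_r$, so the Cauchy–Schwarz inequality gives
$$
|\widehat{\chi f}|^2\lesssim|\hat f|^2*\Phi_r. \tag{2.5}
$$
The first bound follows from (2.4). The second is the dual of the first with the opposite sign. ∎

In particular $\|f\|_\pm\asymp\|f\|_{\pm,r}$ when $f$ is supported in an interval of length $\lesssim r$. If the length is $\lesssim1/\kappa$, both norms are equivalent to $\|f\|$. On a whole edge,
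$$
\kappa^{-1/4}\|f\|\lesssim\|f\|_+\le\|f\|\le\|f\|_-\lesssim\kappa^{1/4}\|f\|. \tag{2.6}
$$

## 3. The least squares method

Let $T$ be the space of functions that, on each $K\in\mathcal T$, solve the Helmholtz equation and belong to $H^{3/2+\sigma}(K)$ for some $\sigma>0$. We use the trace norm
$$
\|v\|_X^2=\sum_{K\in\mathcal T}\sum_{e\subset\partial K}\big(\|\kappa v\|_+^2+\|\partial_sv\|_+^2+\|\partial_\nu v\|_-^2\big),
$$
where traces on $e$ are taken from $K$, and derivatives are taken before extension by zero. Writing $[\cdot]$ for the jump across an interior edge with a fixed normal, we define the residual norm by
$$
\begin{aligned}
\|v\|_R^2={}&\sum_{e\in\mathcal E_I}\big(\|\kappa[v]\|_+^2+\|\partial_s[v]\|_+^2+\|[\partial_\nu v]\|_-^2\big)\\
&+\sum_{e\in\mathcal E_D}\big(\|\kappa v\|_+^2+\|\partial_sv\|_+^2\big)+\sum_{e\in\mathcal E_A}\|\partial_\nu v-i\kappa v\|_+^2 .
\end{aligned}
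$$
Its inner product is $(\cdot,\cdot)_R$, and the error indicator is
$$
\eta(v)=\|u-v\|_R,\qquad \eta_0=\eta(0).
$$
Since $u$ has no jumps and satisfies the boundary conditions, $\eta(v)$ and $(u-v,w)_R$ are explicit edge integrals involving only $g$, $v$ and $w$. For a finite dimensional space $V\subset T$, the discrete solution $u_V$ minimizes $\eta$ over $V$.

If $\mu$ is replaced by $1$, this is essentially the method of Monk and Wang [22]. A wave that meets an edge at an angle $\theta$ has $\mu\asymp|\sin\theta|$. The weighted norms therefore measure its energy flux through the edge.

For $\theta\in\mathbb C$ let
$$
E_\theta(x)=\exp\big(i\kappa(x_1\cos\theta+x_2\sin\theta)\big).
$$
By a *plane wave* we mean a nonzero multiple of some $E_\theta$ on one triangle, extended by zero. Let $\mathcal P_n$ be the set of sums of at most $n$ plane waves. The benchmark for an adaptive method is
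$$
n(\varepsilon)=\min\{n:\ \eta(v)\le\varepsilon\text{ for some }v\in\mathcal P_n\}.
$$

## 4. A posteriori estimates

**Theorem 4.1.** *For all $v\in T$,*
$$
\|v\|_R\le2\|v\|_X,\qquad \|v\|_{1,\kappa}+\|v\|_X\lesssim SL^2\|v\|_R .
$$

**Remark.** Applied to $u-v$, this says that $\eta$ is efficient and reliable for every Trefftz function $v$. It also shows that $u_V$ is quasi-optimal in $\|\cdot\|_X$, with constant $CSL^2$, for every space $V$. Applying the theorem with $\Omega$ replaced by a single triangle gives $\|v\|_X^2\lesssim L^4\sum_K\|\partial_\nu v-i\kappa v\|_{L^2(\partial K)}^2$. So, up to logarithms, $\|\cdot\|_X$ lies between the energy norm and the norm used in [4].

The first inequality follows from the triangle inequality and $\mu\le1$. For the second we need two lemmas. Let $\rho(x)$ be $1/\kappa$ plus the distance from $x$ to the nearest vertex of the mesh, and set
$$
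|||z|||^2=\int_\Omega\rho^{-1}\big(|\nabla z|^2+\kappa^2|z|^2\big).
$$

**Lemma 4.2.** *The solution of (2.1) satisfies $|||z|||\lesssim SL\|\rho^{1/2}f\|$.*

*Proof.* Put $I=\int_\Omega|f|(|\nabla z|+\kappa|z|)$ and $Q=I+\kappa^2\|z\|^2$. Testing (2.1) with $z$ gives $\kappa^2\|z\|_{\Gamma_A}^2\le I$ and $\|\nabla z\|^2\le Q$.

The regularity of $z$ justifies Rellich identities. Choose a smooth field $Y$ that vanishes near $\Gamma_D$ and has $Y\cdot\nu\ge c$ on $\Gamma_A$. The multiplier $Y\cdot\nabla\bar z$ gives
$$
\|\nabla z\|_{\Gamma_A}^2\lesssim Q+\kappa\|z\|_{\Gamma_A}\|\nabla z\|_{\Gamma_A},
$$
and hence $\|\nabla z\|^2_{\Gamma_A}\lesssim Q$.

Fix a vertex $a$ and an absolute constant $B\ge1$, to be chosen below. Let
$$
\rho_a=(|x-a|^2+B^2/\kappa^2)^{1/2},\qquad\Psi=\chi\,\rho_a\log(\kappa\rho_a/B).
$$
Here $\chi$ is a fixed radial cutoff, equal to one near $a$, whose support meets only the edges through $a$. We have $|\nabla\Psi|\lesssim L$ and $|\Delta\Psi|\lesssim L\kappa$. Where $\chi=1$, the formula $D^2\rho_a=(\mathrm{Id}-\nabla\rho_a\otimes\nabla\rho_a)/\rho_a$ and direct differentiation give
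$$
D^2\Psi\ge\rho_a^{-1}\mathrm{Id},\qquad|\Delta^2\Psi|\le C_1\frac{1+\log(\kappa\rho_a/B)}{\rho_a^3}\le\frac{C_1\kappa^2}{B^2\rho_a},
$$
with $C_1$ independent of $B$. Elsewhere the derivatives of $\Psi$ are $O(L)$ and $\rho_a\asymp1$.

Since $\Psi$ is radial, $\partial_\nu\Psi=\partial_\nu\Delta\Psi=0$ on $\partial\Omega$. The multiplier $2\nabla\Psi\cdot\nabla\bar z+\bar z\Delta\Psi$ therefore yields
$$
2\int_\Omega D^2\Psi\nabla z\cdot\nabla\bar z=\frac12\int_\Omega|z|^2\Delta^2\Psi+\operatorname{Re}\int_\Omega f(2\nabla\Psi\cdot\nabla\bar z+\bar z\Delta\Psi)+2\operatorname{Re}\int_{\Gamma_A}i\kappa z\,\nabla\Psi\cdot\nabla\bar z .
$$
Hence
$$
\int_\Omega\frac{|\nabla z|^2}{\rho_a}\le\frac{C_1}{B^2}\int_\Omega\frac{\kappa^2|z|^2}{\rho_a}+CLQ .
$$
Testing (2.1) with $z/\rho_a$ and using $1/\rho_a\le\kappa$ gives $\int\kappa^2|z|^2/\rho_a\le3\int|\nabla z|^2/\rho_a+2I$. We choose $B^2\ge6C_1$ and sum over the vertices to obtain
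$$
|||z|||^2\lesssim L\big(I+\kappa^2\|z\|^2\big). \tag{4.1}
$$

By (2.2) this implies $\kappa\|\rho^{-1/2}z\|\lesssim SL^{1/2}\|f\|$. The solution operator of (2.1) is its own transpose, so by duality $\kappa\|z\|\lesssim SL^{1/2}\|\rho^{1/2}f\|$. Inserting this and $I\lesssim\|\rho^{1/2}f\|\,|||z|||$ into (4.1) proves the lemma. ∎

We now cover the edges by $O(L)$ patches $P$ with bounded overlap. The diameter $r_P$ of a patch satisfies $r_P\asymp\rho$ on $P$. There are two kinds.

- A *vertex patch* is a disc of radius $c/\kappa$ about a vertex, meeting only the edges through that vertex.
- An *edge patch* is a rectangle that is bisected by one edge and meets no other edge. These are graded dyadically towards the vertex patches.

Choose $\chi_P,\tilde\chi_P\in C_c^\infty(P)$ with $\sum_P\chi_P=1$ on the edges and $\tilde\chi_P=1$ on $\operatorname{supp}\chi_P$. We require their derivatives of order $j$ to be $O(r_P^{-j})$ and their normal derivatives to vanish on all edges. Radial functions on the discs and product functions on the rectangles achieve this.

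**Lemma 4.3.** *Let $P$ be a patch and $r=r_P$.*

(a) *For $v\in T$ there is a piecewise $H^1$ function $w_P$, supported in $P$, such that $\|\chi_Pv-w_P\|_R=0$ and*
$$
\|w_P\|_X+r^{-1/2}\|w_P\|_{1,\kappa}+r^{1/2}\|(\Delta+\kappa^2)w_P\|\lesssim\|v\|_R .
$$

(b) *The solution of (2.1) satisfies $\|\chi_Pz\|_X\lesssim r^{-1/2}\|z\|_{1,\kappa,P}+r^{1/2}\|f\|_{L^2(P)}$, with norms taken over $P\cap\Omega$.*

*Proof.* Lemma 2.1(a) and $r\gtrsim1/\kappa$ give $\|\chi_Pv\|_R\lesssim\|v\|_R$.

*Edge patches.* Use coordinates $(s,y)$ with the edge on $y=0$. For a boundary edge let $\Omega$ lie locally in $y>0$. Put $q=(\kappa^2+\xi^2)^{1/2}$, and let $\beta=(\kappa^2+i\kappa/r-\xi^2)^{1/2}$ be the root in the first quadrant. Then
$$
|\beta|\asymp q\mu_r,\qquad\operatorname{Im}\beta\gtrsim\frac1{r\mu_r},\qquad|\beta+\kappa|\asymp q. \tag{4.2}
$$
For the middle estimate, use $2\operatorname{Re}\beta\operatorname{Im}\beta=\kappa/r$ when $|\xi|\le2\kappa$, and $\operatorname{Im}\beta\asymp q$ otherwise.

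Define $w_0$ for $\pm y>0$ by $\hat w_0(\xi,y)=A_\pm(\xi)e^{i\beta|y|}$, as follows.

- On an interior edge, $A_\pm=\pm\hat D/2+\hat N/(2i\beta)$, where $D$ and $N$ are the jumps of $\chi_Pv$ and $\partial_y(\chi_Pv)$.
- On $\Gamma_D$, $A_+$ is the transform of the trace of $\chi_Pv$.
- On $\Gamma_A$, $A_+=i\hat G/(\beta+\kappa)$, where $G=(\partial_\nu-i\kappa)(\chi_Pv)$.

In each case $w_0$ has the required jumps or boundary data. By Lemma 2.1(b) and (4.2),
$$
\int\mu_rq^2|A_\pm|^2\,d\xi\lesssim\|v\|_R^2.
$$
By (4.2) again, this integral controls the squares of the traces of $w_0$ in the corresponding norms $\|\cdot\|_{\pm,r}$. It also controls $r^{-1}\int q^2|A_\pm|^2/\operatorname{Im}\beta\,d\xi$, and hence $r^{-1}\|w_0\|^2_{1,\kappa}$. Since $(\Delta+\kappa^2)w_0=-i\kappa w_0/r$, the function $w_P=\tilde\chi_Pw_0$ satisfies (a).

For (b) let $Z=\chi_Pz$ and $F=(\Delta+\kappa^2+i\kappa/r)Z$, so that $\|F\|\lesssim\|f\|_{L^2(P)}+r^{-1}\|z\|_{1,\kappa,P}$. Multiplying $\partial_y^2\hat Z+\beta^2\hat Z=\hat F$ by $e^{i\beta y}$ and integrating over $y>0$ gives
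$$
|\partial_y\hat Z(\xi,0)-i\beta\hat Z(\xi,0)|^2\lesssim r\mu_r(\xi)\int|\hat F(\xi,y)|^2\,dy.
$$
On an interior edge the same argument in $y<0$ bounds $\partial_y\hat Z+i\beta\hat Z$. On a boundary edge we have $\hat Z=0$ or $\partial_y\hat Z=-i\kappa\hat Z$ at $y=0$. In all three cases the right hand side therefore bounds $|\beta\hat Z|^2+|\partial_y\hat Z|^2$ at $y=0$. Dividing by $\mu_r$ and integrating gives $\|Z\|_X^2\lesssim r\|F\|^2$.

*Vertex patches.* Here all edge norms are equivalent to $L^2$ norms, and all terms in (a) and (b) scale alike. We may thus place the vertex at the origin and rescale to $\kappa=1$, $r\asymp1$. Part (b) is then the $H^{3/2+\sigma}$ regularity estimate for $\chi_Pz$ in a fixed disc or sector.

For (a), suppose first that the vertex lies on $\Gamma_A$. Choose $b\in\mathbb R^2$ with $b\cdot\nu=1$ on both boundary edges. Multiplication by $e^{-ib\cdot x}$ turns impedance data into Neumann data. For other vertices let $b=0$.

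We seek a piecewise harmonic function $w_0$ on the infinite sectors with the same jumps, and the same Dirichlet or Neumann data, as $e^{-ib\cdot x}\chi_Pv$. After subtracting a piecewise constant, bounded by the data, we may assume that all value jumps and Dirichlet data $D$ vanish at the origin. In polar coordinates $(\varrho,\vartheta)$, Hardy's inequality then bounds $D/\varrho$ in $L^2(0,\infty)$.

Write $w_0=\varrho^{1/2}W(\log\varrho,\vartheta)$ and take the Fourier transform in $\log\varrho$. On each sector we obtain
$$
\partial_\vartheta^2\hat W+\lambda^2\hat W=0,\qquad\operatorname{Re}\lambda=\tfrac12,
$$
with value data $d_j$ and derivative data $n_j$ on the rays. By Plancherel's theorem, $\lambda d_j$ and $n_j$ are bounded in $L^2$ by the original data.

The homogeneous problem has nonzero solutions only for $\lambda\in\mathbb Z$ at an interior vertex, and only for $\lambda\in(\pi/\omega)\mathbb Z$ at a boundary angle $\omega<2\pi$. So the problem is uniquely solvable on $\operatorname{Re}\lambda=1/2$, and
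$$
\sup_\vartheta\big(|\lambda\hat W|+|\partial_\vartheta\hat W|\big)\lesssim\sum_j\big(|\lambda d_j|+|n_j|\big).
$$
The constant is uniform because, as $|\lambda|\to\infty$, the conditions on different rays decouple up to exponentially small terms. Thus $w_0/\varrho$ and $\nabla w_0$ are bounded in $L^2$ on every ray, uniformly in $\vartheta$. This also bounds $w_0$ in piecewise $H^1(P)$. After restoring the constants, $w_P=\tilde\chi_Pe^{ib\cdot x}w_0$ satisfies (a). ∎

*Proof of Theorem 4.1.* Let $w=\sum_Pw_P$ and $f=(\Delta+\kappa^2)w$. Lemma 4.3(a) and bounded overlap give
$$
\|w\|_X\lesssim L\|v\|_R,\qquad|||w|||+\|\rho^{1/2}f\|\lesssim L^{1/2}\|v\|_R.
$$
The function $z=v-w$ has no jumps and satisfies the homogeneous boundary conditions, so it solves (2.1). Lemma 4.2 gives $|||z|||\lesssim SL^{3/2}\|v\|_R$. By Lemma 4.3(b),
$$
\|z\|_X\le\sum_P\|\chi_Pz\|_X\lesssim L^{1/2}\big(|||z|||+\|\rho^{1/2}f\|\big)\lesssim SL^2\|v\|_R .
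$$
Since $\|\cdot\|_{1,\kappa}\lesssim|||\cdot|||$, the theorem follows. ∎

## 5. Sparse plane wave expansions

A best approximation from $\mathcal P_n$ may use nearly equal directions with very large cancelling coefficients. The next theorem replaces such a sum by a short, well conditioned expansion whose coefficients depend linearly on the function.

**Theorem 5.1.** *There are countably many functions $A_i\in T$, each supported on one triangle, and linear functionals $c_i$ on $T$, with the following properties. Let $0<\delta<1/2$.*

(a) *Every $v\in T$ satisfies $v=\sum_ic_i(v)A_i$ in the norm $\|\cdot\|_X$. For such $v$ and all finitely supported sequences $d$,*
$$
\|c(v)\|_{\ell^2}\lesssim L^{1/2}\|v\|_X,\qquad\Big\|\sum_id_iA_i\Big\|_X\lesssim L^{1/2}\|d\|_{\ell^2}.
$$

(b) *If $v\in\mathcal P_n$, there is an index set $I$ with $\#I\lesssim n\log^3(\kappa n/\delta)$ and $\|c(v)\|_{\ell^2(I^c)}\le\delta\|v\|_X$.*

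(c) *For each $i$ there is a sum $A_i^\delta$ of at most $C\log^4(1/\delta)$ plane waves with $\|A_i-A_i^\delta\|_X\le\delta$. The $X$ norms of these plane waves add up to at most $C$.*

The construction is explicit. It suffices to carry it out on one triangle $K$.

Write $\theta=\phi+i\tau$ with $\phi$ taken modulo $2\pi$, and identify $x$ with $\mathsf z=x_1+ix_2$. Then
$$
|E_\theta(x)|=\exp\big(-\kappa\sinh\tau\,\operatorname{Im}(e^{-i\phi}\mathsf z)\big).
$$
For a vertex $a$ of $K$, consider those $\theta$ for which $|E_\theta|$ attains its maximum over $K$ only at $a$. They form two open vertical half-strips $U_a^\pm\subset\{\pm\tau>0\}$, whose width is $\pi$ minus the angle of $K$ at $a$. The six half-strips are separated by six real segments and six vertical half-lines. We cut each half-line at $|\tau|=1$ and call the resulting eighteen curves *contours*.

A contour $\gamma$ separates half-strips belonging to two different vertices. These are the ends of an edge $e(\gamma)$. *Edge coordinates* are rotated coordinates with origin at either end of $e(\gamma)$ and with $e(\gamma)$ on the positive $x_1$-axis. In these coordinates a real contour avoids $\pi\mathbb Z$, and a vertical contour has $\phi\in\pi\mathbb Z$. Hence $\xi=\kappa\cos\theta$ is real and monotone on $\gamma$. Along any curve on which $\xi=\kappa\cos\theta$ is real,
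$$
\mu(\xi)=\frac{|\sin\theta|}{(1+\cos^2\theta)^{1/2}}\asymp\min\{1,|\sin\theta|\},\qquad\kappa e^{|\tau|}|d\theta|\asymp\frac{|d\xi|}{\mu(\xi)}. \tag{5.1}
$$

We need the following form of the Fokas representation.

**Lemma 5.2.** *Inside $K$, every $v\in T$ is the sum of a fixed finite list of terms of the forms*
$$
\text{(I)}\quad \pm\frac{v(a)}{4\pi}\int_\gamma E_\theta(x-a)\,d\theta,\qquad\quad\text{(II)}\quad\int_\gamma m(\theta)\hat f(\kappa\cos\theta)E_\theta(x)\,d\theta .
$$
*In* (I), *$\gamma$ is a bounded contour and $a$ is an end of $e(\gamma)$. In* (II), *which is written in edge coordinates, $f$ is one of the traces $\kappa v$, $\partial_sv$, $\partial_\nu v$ on $e(\gamma)$. The function $m$ is entire, and $|m|\lesssim1$ within distance $1/2$ of $\gamma$. If $f$ is $\kappa v$ or $\partial_sv$, then also $|m|\lesssim|\sin\theta|$ there.*

*Proof.* With $\partial=\partial/\partial\mathsf z$, consider the forms
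$$
\omega^+=E_\theta^{-1}\Big(\partial v\,d\mathsf z-\frac{i\kappa}2e^{i\theta}v\,d\bar{\mathsf z}\Big),\qquad\omega^-=E_\theta^{-1}\Big(\frac{i\kappa}2e^{-i\theta}v\,d\mathsf z-\bar\partial v\,d\bar{\mathsf z}\Big).
$$
They are closed because $4\partial\bar\partial v=-\kappa^2v$, and they have $L^2$ traces on segments. With $\omega^0=(\omega^++\omega^-)/2$ we have
$$
\omega^\pm=\omega^0\pm\tfrac12d(E_\theta^{-1}v). \tag{5.2}
$$
On an edge lying along the $x_1$-axis,
$$
\omega^0=\tfrac12E_\theta^{-1}(\kappa v\sin\theta-i\partial_2v)\,ds,\qquad\omega^\pm=\tfrac12E_\theta^{-1}(\pm\partial_sv-i\partial_2v\mp ie^{\pm i\theta}\kappa v)\,ds. \tag{5.3}
$$

Fix $x$ inside $K$ and let $F_a^\pm(\theta)=E_\theta(x)\int_x^a\omega^\pm$, an entire function of $\theta$. For $\theta\in\overline{U_a^\pm}$ and $y$ on the segment from $x$ to $a$,
$$
|E_\theta(x)/E_\theta(y)|\le\exp(-c_x|y-x|\sinh|\tau|),\qquad c_x>0 .
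$$
Hence $F_a^\pm=O(e^{-|\tau|/2})$ in $\overline{U_a^\pm}$, and its integral around $\partial U_a^\pm$ vanishes.

We add these six identities. A half-line between $U_a^\pm$ and $U_b^\pm$ carries the integrand $E_\theta(x)\int_b^a\omega^\pm$. By (5.2), a real segment between $U_a^+$ and $U_b^-$ carries
$$
F_a^+-F_b^-=E_\theta(x)\int_b^a\omega^0+\tfrac12v(a)E_\theta(x-a)+\tfrac12v(b)E_\theta(x-b)-v(x).
$$
The last terms integrate to $-2\pi v(x)$ in total. On the vertical contours with $|\tau|\le1$ we again use (5.2) to replace $\omega^\pm$ by $\omega^0$. The lemma now follows from (5.3), since $|\sin\theta|\gtrsim1$ for $|\tau|\ge1/2$. ∎

**Lemma 5.3.**

(a) *Let $\gamma$ be a contour, $a$ an end of $e(\gamma)$, and $h=O(e^{-3|\tau|})$ a measurable function on $\gamma$. Then, on $K$,*
$$
\Big\|\int_\gamma h(\theta)E_\theta(\cdot-a)\,d\theta\Big\|_X^2\lesssim[h]^2:=\kappa\int_\gamma|h|^2e^{|\tau|}\,|d\theta| .
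$$

(b) *If $\theta\in U_a^\pm$ has distance $d$ from $\partial U_a^\pm$, then $\|E_\theta(\cdot-a)\|_X^2\lesssim\kappa e^{|\tau|}/d$.*

*Proof.* (a) Since $|E_\theta(\cdot-a)|\le1$ on $K$, the integral converges in $C^2(\overline K)$. Replacing $a$ by the other end of $e(\gamma)$ multiplies $h$ by a unimodular factor. Let $e'$ be an edge of $K$.

Suppose first that $\gamma$ is real or that $e'=e(\gamma)$. Put $e'$ on the $x_1$-axis, and split $\gamma$ into at most two pieces on which the real variable $\xi=\kappa\cos\theta$ is monotone. By approximation we may assume that $h$ vanishes near the zeros of $\sin\theta$. For each piece, the three traces on the whole axis have Fourier transforms of modulus
$$
2\pi|h|\,(1,\ |\cos\theta|,\ |\sin\theta|)/|\sin\theta| .
$$
By (5.1) their squared weighted norms add up to $C\int|h|^2\mu^{-1}d\xi\lesssim[h]^2$. Lemma 2.1(a) restricts this bound to $e'$.

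Now let $\gamma$ be vertical and $e'\ne e(\gamma)$. Take $a$ to be the common vertex of the two edges, with angle $\alpha\in(0,\pi)$, and write $t=|\tau|$. Along the half-line from $a$ that contains $e'$, each trace has the form
$$
G(s)=\int h\,p\,e^{i\zeta s}\,dt,\qquad|p|\lesssim\kappa\cosh t,\qquad\zeta=\kappa(\pm\cosh t\cos\alpha+i\sinh t\sin\alpha).
$$
Hilbert's inequality in the variable $y=\sinh t$ gives
$$
\|G\|^2_{L^2(0,\infty)}\lesssim\kappa\iint\frac{|h(y)||h(y')|}{y+y'}\,dy\,dy'\lesssim[h]^2.
$$
If $\big||\xi|-\kappa\big|\le c\kappa$, then $|\xi-\zeta|\gtrsim\kappa\cosh t$. For such $\xi$ the transform of $G1_{s>0}$ is therefore bounded by $C\int|h|\,dt\lesssim\kappa^{-1/2}[h]$. The integral of $\mu^{-1}$ over these $\xi$ is $O(\kappa)$, and $\mu\asymp1$ elsewhere. Thus $\|G1_{s>0}\|_+\le\|G1_{s>0}\|_-\lesssim[h]$, and Lemma 2.1(a) applies again.

(b) By Cauchy's formula, $E_\theta(\cdot-a)=\int_{\partial U_a^\pm}h(\theta')E_{\theta'}(\cdot-a)\,d\theta'$, where
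$$
h(\theta')=\frac1{2\pi i\,(\theta'-\theta)\cos^6((\theta'-\theta)/2)}.
$$
The half-strip has width less than $\pi$, so $|\cos((\theta'-\theta)/2)|\gtrsim e^{|\tau'-\tau|/2}$ in it. Hence $[h]^2\lesssim\kappa e^{|\tau|}/d$ on each contour, and (a) applies. ∎

We next expand the edge traces in wave packets. We use the Gevrey class of functions satisfying $|\psi^{(j)}|\le C^{j+1}(j!)^2$. It is closed under products and under division by members that are bounded below. Its compactly supported members satisfy
$$
|\hat\psi(\zeta)|\lesssim\exp\big(C|\operatorname{Im}\zeta|-c|\zeta|^{1/2}\big),\qquad\zeta\in\mathbb C. \tag{5.4}
$$
Fix such a $\psi$, positive on $(1/16,3/8)$ and zero elsewhere, and let $\varphi=\psi*\psi$.

On an edge $e$ we use the windows $\varphi(s/r)$, where $r=2^{-j}|e|$, $j\ge0$, and $s$ is measured from either end. The sum $\Theta$ of their squares is bounded above and below. The dual windows $\tilde\varphi(s/r)=\varphi(s/r)/\Theta$ involve only finitely many Gevrey functions $\tilde\varphi$, by self-similarity near the ends. For each window and each $\xi_0\in(2\pi/r)\mathbb Z$ put
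$$
f_{r,\xi_0}=r^{-1/2}\int_ef\,\varphi(s/r)e^{-i\xi_0s}\,ds,\qquad p_{r,\xi_0}(s)=r^{-1/2}\tilde\varphi(s/r)e^{i\xi_0s}.
$$
Fourier series on $(0,r)$ show that these coefficients are square summable and that $f=\sum f_{r,\xi_0}p_{r,\xi_0}$ in $L^2(e)$.

**Lemma 5.4.** *Let $f(s)=\sum_{j=1}^na_je^{i\zeta_js}$ with $a_j,\zeta_j\in\mathbb C$ and $\|f\|_{L^2(e)}=1$, and let $0<t<1/2$. At most $Cn\log^3(n/t)$ of the coefficients $f_{r,\xi_0}$ exceed $t$ in modulus. The squared moduli of the others add up to at most $Cnt^2\log^3(n/t)$.*

*Proof.* Consider the windows from one end. The symmetric bilinear form
$$
\mathcal B(k,k')=\iint f(s+s')k(s)k'(s')\,ds\,ds'
$$
on $L^2(0,|e|/2)$ has rank at most $n$. For $k_{r,\xi}(s)=r^{-3/4}\psi(s/r)e^{-i\xi s}$ we have $\mathcal B(k_{r,\xi},k_{r,\xi})=f_{r,\xi}$. For $r'\le r$, Plancherel's theorem and (5.4) give
$$
\begin{aligned}
|\mathcal B(k_{r,\xi},k_{r',\xi'})|^2\le\|k_{r,\xi}*k_{r',\xi'}\|^2&\lesssim(rr')^{1/2}\int\big|\hat\psi(r(y+\xi))\,\hat\psi(r'(y+\xi'))\big|^2dy\\
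&\lesssim(r'/r)^{1/2}\exp\big(-c(r'|\xi-\xi'|)^{1/2}\big).
\end{aligned}
$$
Call $(r',\xi')$ a neighbor of $(r,\xi)$ if $r'\le r$ and $|\mathcal B(k_{r,\xi},k_{r',\xi'})|>t/n$. Neighbors occur on $O(\log(n/t))$ scales, with $O(\log^2(n/t))$ on each scale.

Among the indices whose coefficients exceed $t$, select one with the largest $r$, remove it and its neighbors, and repeat. If $n+1$ indices were selected, the matrix of $\mathcal B$ on them would be strictly diagonally dominant, and so would have rank $n+1$. This is impossible, which proves the first claim. The second follows by applying the first with the thresholds $2^{-j}t$ and summing. ∎

*Proof of Theorem 5.1.* For each term of type (I), we take the coefficient $\kappa^{1/2}v(a)$ and let $A_i$ be the remaining factor. For each term of type (II) and each packet on $e(\gamma)$, we take
$$
c_i(v)=\mu_r(\xi_0)^{\pm1/2}f_{r,\xi_0},\qquad A_i=\mu_r(\xi_0)^{\mp1/2}\int_\gamma m(\theta)\,\hat p_{r,\xi_0}(\kappa\cos\theta)E_\theta\,d\theta .
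$$
The upper signs are used for $f=\kappa v$ and $f=\partial_sv$, and the lower signs for $f=\partial_\nu v$.

(a) For a single window, apply (2.5) to $f$ times a slightly wider cutoff, and sum over $\xi_0$ using (2.4). With Lemma 2.1(b) this gives
$$
\sum_{\xi_0}\mu_r(\xi_0)^{\pm1}|f_{r,\xi_0}|^2\lesssim\|f\|_\pm^2.
$$
The dual of the same estimate, with $\tilde\varphi$ in place of $\varphi$, is
$$
\Big\|\sum_{\xi_0}d_{\xi_0}\mu_r(\xi_0)^{\mp1/2}p_{r,\xi_0}\Big\|_\pm\lesssim\|d\|_{\ell^2}.
$$
There are $O(L)$ windows with $r>1/\kappa$. The others have $\mu_r=1$, have bounded overlap, and lie within $1/\kappa$ of the ends. By Lemma 2.1 they can be estimated together in $L^2$. Summing over all windows thus costs a factor $L^{1/2}$ in each norm bound.

By Lemma 5.3(a), (5.1) and the bounds on $m$, a term of type (II) formed from $f\in C_c^\infty(e)$ has $X$ norm $\lesssim\|f\|_\pm$. For type (I), Lemma 5.3(a) gives $\|A_i\|_X\lesssim1$. Also $\kappa^{1/2}|v(a)|\lesssim\|v\|_X$, by the Sobolev inequality on an interval of length $c/\kappa$ and Lemma 2.1. This proves both inequalities in (a).

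The partial sums of $\sum c_i(v)A_i$ are therefore Cauchy in $\|\cdot\|_X$, and hence in $H^1(K)$ by Theorem 4.1. At an interior point the term (II) is continuous in $f\in L^2(e)$, so Lemma 5.2 shows that the limit is $v$. Convergence of Helmholtz solutions in $H^1(K)$ implies weak convergence of their Cauchy data. The series thus converges to $v$ in $\|\cdot\|_X$.

(b) Each trace $f$ of $v\in\mathcal P_n$ is a sum of at most $n$ exponentials, and $\|f\|\lesssim\kappa^{1/4}\|v\|_X$ by (2.6). The factors $\mu_r^{\pm1/2}$ are $O(\kappa^{1/4})$. Apply Lemma 5.4 with $t=c(\delta/(\kappa n))^2$, and add the indices of type (I) to $I$.

(c) Consider $A_i$ of type (II). Use edge coordinates with origin at the end $a$ from which its window is measured. Then $A_i=\int_\gamma hE_\theta\,d\theta$ with $h$ entire, and $\gamma$ lies on the boundary of a half-strip $U$ belonging to $a$.

*Step 1: subdivision.* Let $c_0$ be small compared with the widths of the half-strips. Cut $\gamma$ into consecutive segments $J$ of unit length for the measure $|d\theta|/c_0+r|d\xi|$; the last one may be shorter. Let $\xi_J$ and $\tau_J$ be the values at the midpoint of $J$, and let $D_J$ be the disc of radius $|J|$ about that point.

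The zeros of $d\xi/d\theta=-\kappa\sin\theta$ are simple, so $|J|\sup_{D_J}|d\xi/d\theta|\lesssim\int_J|d\xi|\le1/r$. On $D_J$ we thus have $|\xi-\xi_J|\lesssim1/r$, and consequently $\min\{1,|\sin\theta|\}\lesssim\mu_r(\xi_J)$. For either choice of sign, (2.4), (5.4) and the bounds on $m$ now give
$$
G_J:=\sup_{D_J}|h|\lesssim(r\mu_r(\xi_J))^{1/2}\exp\big(-c(r|\xi_J-\xi_0|)^{1/2}\big).
$$
By (5.1) and (2.4), $\kappa e^{|\tau_J|}|J|\lesssim1/(r\mu_r(\xi_J))$. Therefore
$$
b_J:=G_J\big(\kappa e^{|\tau_J|}|J|\big)^{1/2}\lesssim\min\{1,r\kappa e^{|\tau_J|}\}^{1/2}\exp\big(-c(r|\xi_J-\xi_0|)^{1/2}\big).
$$

Apart from the last segment, those with $r\kappa e^{|\tau_J|}\le1$ have $|J|\asymp1$. For these the first factor decays geometrically as $|\tau_J|$ decreases. The others have $r\int_J|d\xi|\gtrsim1$, so the points $r\xi_J$ have bounded density. It follows that the $j$th largest $b_J$ is $O(\exp(-cj^{1/2}))$.

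For type (I), $h$ is a constant of size $\kappa^{-1/2}$. We use $O(1)$ segments of length at most $c_0$, each with $b_J\lesssim1$.

*Step 2: quadrature.* Deform $J$ into the two legs of the right isosceles triangle in $U$ with hypotenuse $J$. Divide each leg dyadically towards its foot. The $j$th piece has length comparable to $2^{-j}|J|$, and its distance from $\partial U$ is of the same size. By Lemma 5.3(b), the holomorphic function $\theta\mapsto h(\theta)E_\theta$ satisfies
$$
2^{-j}|J|\,\|h(\theta)E_\theta\|_X\lesssim2^{-j/2}b_J
$$
within distance $c2^{-j}|J|$ of that piece.

Apply the $k$-point Gauss rule on the first $k$ pieces of each leg, and omit the remaining pieces. Gauss rules converge geometrically for bounded holomorphic integrands, so the error is $O(e^{-ck}b_J)$. Their weights are positive, so the norms of the resulting $2k^2$ plane waves add up to $O(b_J)$.

Do this for the $k^2$ segments with the largest $b_J$, and omit the other segments. We obtain at most $2k^4$ plane waves, of total norm $O(1)$, with total error $O(e^{-ck})$. Taking $k\asymp\log(1/\delta)$ completes the proof. ∎

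Parts (a) and (c), applied to $u$, show that $n(\varepsilon)$ is finite for every $\varepsilon>0$.

## 6. The adaptive algorithm

The only input besides the problem is a tolerance $0<\varepsilon<\eta_0$. The algorithm keeps an approximation $w$ and a budget $N$, initially $w=0$ and $N=1$. It runs through the tolerances $t=2^j\varepsilon,\dots,2\varepsilon,\varepsilon$, where $2^j\varepsilon<\eta_0\le2^{j+1}\varepsilon$. For each $t$ it proceeds as follows.

1. **COARSEN.** List the $N$ largest nonzero coefficients $c_i(w)$ in decreasing order of modulus, or all of them if there are fewer. Let $Z$ be the sum of their moduli and put $\delta=t/(16(t+Z))$. Take the longest initial part of the list for which the functions $A_i^\delta$ contain at most $N$ plane waves in total. Let $V$ be the span of these plane waves.
2. **SOLVE.** Compute $u_V$.
3. **ESTIMATE.** If $\eta(u_V)\le t$, set $w=u_V$ and pass to the next tolerance. Otherwise, if $N$ waves have been added since the last coarsening, double $N$ and return to step 1 with $w$ unchanged.
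4. **MARK.** Choose a plane wave $p$ for which $|(u-u_V,p)_R|/\|p\|_R$ is at least half of its supremum over all plane waves.
5. **ENRICH.** Add $p$ to $V$ and return to step 2.

The MARK step is an approximate maximization of an explicit function of one complex variable on each triangle. The directions are never optimized jointly, and none of the constants in the analysis is used by the algorithm.

**Theorem 6.1.** *Let $n=n(\varepsilon/2)$ and $\Lambda=\log(3\kappa Sn\,\eta_0/\varepsilon)$. The algorithm terminates with a sum of plane waves $w$ such that*
$$
\eta(w)\le\varepsilon,\qquad\|u-w\|_{1,\kappa}+\|u-w\|_X\lesssim SL^2\varepsilon .
$$
*Every space $V$ that it uses is spanned by at most $CS^2n\Lambda^8$ plane waves, and it solves at most $CS^2n\Lambda^9$ least squares problems.*

*Proof.* By Theorems 4.1 and 5.1(a) there is $M\asymp SL^{5/2}$, with $M\ge1$, such that
$$
\|c(v)\|_{\ell^2}\le M\|v\|_R,\qquad\Big\|\sum_id_iA_i\Big\|_R\le M\|d\|_{\ell^2}.
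$$
Let $N_*$ be the least power of two exceeding $C_*S^2n\Lambda^8$, where $C_*$ is large. We show that every tolerance is reached without further doubling when $N=N_*$. Then $N$ never exceeds $N_*$. Since there are $O(\Lambda)$ tolerances, this proves both counts, and the error bound follows from Theorem 4.1.

Fix a tolerance $t$. The current $w$ satisfies $\eta(w)\le2t$. It is an orthogonal projection of $u$, so $\|w\|_R\le\eta_0$.

Choose $v\in\mathcal P_n$ with $\eta(v)\le\varepsilon/2\le t/2$. Then $\|v\|_X\lesssim SL^2\eta_0$. Theorem 5.1(b) gives a set $I$ with
$$
\#I\lesssim n\Lambda^3,\qquad\|c(v)\|_{\ell^2(I^c)}\le t/(8M).
$$
Let $I'$ index the $\#I$ largest nonzero coefficients of $w$, ordered as in step 1. Since $\|c(w)-c(v)\|_{\ell^2}\le\frac52Mt$, we have
$$
\|c(w)\|_{\ell^2(I'^c)}\le\|c(w)\|_{\ell^2(I^c)}\le3Mt .
$$

In step 1, $Z\le N_*^{1/2}M\eta_0$, so $\log(1/\delta)\lesssim\Lambda+\log C_*$. The functions $A_i^\delta$ with $i\in I'$ therefore contain at most $Cn\Lambda^3(\Lambda+\log C_*)^4$ plane waves. This is at most $N_*$ when $C_*$ is large. Hence $V$ contains
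$$
\tilde w=\sum_{i\in I'}c_i(w)A_i^\delta
$$
throughout the enrichment loop.

Let $d=c(v)1_I-c(w)1_{I'}$. Then $\|d\|_{\ell^2}\le6Mt$, and so $\|d\|_{\ell^1}\lesssim Mt(\#I)^{1/2}$. Moreover
$$
u-\tilde w-\sum_id_iA_i=(u-v)+\sum_{i\notin I}c_i(v)A_i+\sum_{i\in I'}c_i(w)(A_i-A_i^\delta).
$$
The right hand side has $R$ norm at most $t/2+t/8+t/8=3t/4$.

Suppose that $\eta=\eta(u_V)>t$, and let $s_V$ be the supremum in step 4. Letting $\delta\to0$ in Theorem 5.1(c) shows that $|(u-u_V,A_i)_R|\lesssim s_V$ for all $i$. By orthogonality,
$$
\eta^2=(u-u_V,u-\tilde w)_R\le\tfrac34t\eta+Bs_V,\qquad B\asymp Mt\,(n\Lambda^3)^{1/2}.
$$
Thus $s_V\ge\eta^2/(4B)$.

Adding the marked wave lowers $\eta^2$ by at least $s_V^2/4\ge\eta^4/(64B^2)$. It therefore raises $\eta^{-2}$ by at least $1/(64B^2)$. The tolerance is reached after at most
$$
1+64B^2/t^2\lesssim M^2n\Lambda^3\lesssim S^2n\Lambda^8
$$
enrichments, with constants independent of $C_*$. This is at most $N_*$ when $C_*$ is large. ∎

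**Remark.** Suppose that $u$ is itself a sum of $n$ plane waves, as in the recovery tests of [19, 20]. Then $n(\varepsilon)\le n$ for every $\varepsilon$. Under (2.3), the algorithm converges from the zero initial guess using $O(n\log^8(3\kappa n\eta_0/\varepsilon))$ waves, however close together the true directions are.

## 7. High frequency scattering

We now estimate the benchmark for a physical problem. Rays enter only the proof; the algorithm is unchanged. In this section constants may also depend on the incident direction.

**Theorem 7.1.** *Assume (2.3), and let $g=(\partial_\nu-i\kappa)e^{i\kappa\mathbf d\cdot x}$ for a real unit vector $\mathbf d$. There are constants $c,C,b,\kappa_0$ such that the following holds for $\kappa\ge\kappa_0$ and $\kappa^{-1/11}\le\delta\le1$. The algorithm with $\varepsilon=c\delta\kappa/L^2$ returns $w$ with*
$$
\|u-w\|_{1,\kappa}\le\delta\,\|e^{i\kappa\mathbf d\cdot x}\|_{1,\kappa},
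$$
*and it never uses more than $C\delta^{-2}(\log\kappa)^b$ plane waves.*

*Proof.* Here $S\lesssim1$ and $\eta_0\asymp\kappa$. By Theorem 6.1 it suffices to show that
$$
n(Ct\kappa)\lesssim t^{-2}L^C\qquad\text{for }\kappa^{-1/10}\le t\le1 .
$$

On an edge of $\Gamma_A$ parallel to $\mathbf d$ we have $|\hat g|\lesssim\kappa(1+||\xi|-\kappa|)^{-1}$. So $\|g\|_+\lesssim\kappa^{3/4}\le t\kappa$, and these data can be ignored. On every other edge of $\Gamma_A$, $g$ is the impedance trace of an incoming wave of amplitude at most $2$, whose direction is $\mathbf d$ or its mirror image.

Launch rays in that direction, reflect them specularly at $\partial\Omega$, and follow each across $m$ triangles. At $\Gamma_D$ the amplitude is multiplied by $-1$. At $\Gamma_A$ it is multiplied by $(\gamma-1)/(\gamma+1)$, where $\gamma\in(0,1]$ is the cosine of the angle of incidence. This factor has modulus at most $e^{-2\gamma}$.

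*Decay.* A piece of ray of small fixed length crosses a bounded number of triangles; near a vertex this follows by unfolding it into a straight segment. Hence each ray has length at least $cm-C$.

The scalar product of position and direction is bounded, and it increases at unit rate along the ray. By (2.3) it does not decrease at $\Gamma_D$, and it drops by at most $C\gamma$ at $\Gamma_A$. Therefore $\sum\gamma\ge cm-C$. We fix $m\asymp L$ so that all final amplitudes are at most $\kappa^{-2}$.

*Counting beams* (compare [14]). Let $\alpha_1,\dots,\alpha_J$ be the inclinations of the boundary edges. Every direction that occurs has an angle $\pm\theta_0+2\sum_jn_j\alpha_j$ with integers $|n_j|\le m+1$, where $\theta_0$ is the angle of $\mathbf d$.

A ray that hits a vertex is determined by that vertex, its direction of arrival and the number of triangles crossed. There are thus $O(m^{J+1})$ such rays. Their starting points cut the launching edges into $B\lesssim L^C$ intervals. The rays from each interval form a parallel beam that crosses one fixed sequence of edges.

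*Approximation.* Let $h=t^2/B$ and discard the intervals shorter than $2h$. On each remaining interval take a Gevrey cutoff $\chi$ at scale $h$, equal to one except within $h$ of the ends. In each triangle it crosses, the beam defines a function $A\chi(y)e^{i\kappa x'}$. Here $x'$ and $y$ are coordinates along and across the beam, and $A$ is its complex amplitude.

In the sum of these functions, the interior jumps and the Dirichlet traces of consecutive pieces cancel. The impedance traces cancel, or match $\chi g$ on the launching edge, up to terms of size $O(1/h)$. The ends of the beams contribute less than this. The omitted part of $g$ has $L^2$ norm $O(t\kappa)$.

Expand each $\chi(y)$ in a Fourier series with a fixed period larger than $2\operatorname{diam}\Omega$. By (5.4), truncation to frequencies $|\zeta|\le Q\asymp L^2/h$ gives a $C^1$ error at most $\kappa^{-2}$. For large $\kappa$ we have $Q\le\kappa$. Replace each mode $e^{i(\kappa x'+\zeta y)}$ by the plane wave
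$$
\exp\big(i((\kappa^2-\zeta^2)^{1/2}x'+\zeta y)\big).
$$
This changes its gradient, and $\kappa$ times its value, by $O(Q^2)$.

The result $v$ consists of $O(mBQ)=O(t^{-2}L^C)$ plane waves. By (2.6),
$$
\eta(v)\lesssim t\kappa+\kappa^{1/4}mBQ^3\lesssim t\kappa+\kappa^{1/4}t^{-6}L^C\lesssim t\kappa ,
$$
where the last step uses $t\ge\kappa^{-1/10}$. ∎

## 8. Conclusion

We have shown that edge residuals suffice to choose both the number and the directions of the plane waves almost optimally. With the grazing correction, the residual is equivalent to the error up to the stability constant and $\log^2\kappa$, for every Trefftz space. In star-shaped configurations, greedy enrichment with coarsening then matches the best choice of complex directions up to logarithmic factors at all wave numbers.

The theory has several limits. It is two dimensional, and its constants depend on the mesh, which is kept fixed. It concerns a least squares formulation rather than the PWDG equations. It counts unknowns and linear solves in exact arithmetic, and does not bound the cost of the direction search or of the coarsening. We have not optimized the powers of the logarithms, and we report no computations. Combining the algorithm with mesh refinement and extending it to three dimensions remain open.
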